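\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumitem,url}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{examples}[thm]{Examples}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hb}{\overline H}
\newcommand{\LL}{\mathfrak L}
\newcommand{\dist}{\operatorname{dist}}

\title[Stochastic homogenization: range of validity and rates]{Stochastic homogenization for variational solutions of Hamilton--Jacobi equations: range of validity and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Fix a standard probability space $(\Omega,\mu)$ and a measurable action $\tau$ of $\R^n$ on it, which preserves $\mu$ and is ergodic. By a \emph{stochastic Hamiltonian} we mean a measurable function $H(x,p;\omega)$ on $T^*\R^n\times\Omega$ with the following properties.
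\begin{enumerate}[label=(H\arabic*)]
\item $H(x+a,p;\tau_a\omega)=H(x,p;\omega)$ for all $a\in\R^n$.
\item $H(\cdot,\cdot;\omega)$ is locally $C^{1,1}$.
\item For some constants $R$ and $C$, we have $H=0$ when $|p|\ge R$, and $|\partial_pH|\le C$ everywhere.
\end{enumerate}
We study the flow $\varphi^t_{\eps,\omega}$ of $H_\eps(x,p;\omega)=H(x/\eps,p;\omega)$ and the variational (or minmax) solution $u^\eps$ of
\[
\tag{$HJS_\eps$}\partial_tu^\eps+H\Big(\frac x\eps,\partial_xu^\eps;\omega\Big)=0,\qquad u^\eps(0,x;\omega)=f(x).
\]
We say that $H$ \emph{homogenizes} if there is a continuous function $\Hb(p)$ for which two things happen almost surely as $\eps\to0$. First, $\varphi^t_{\eps,\omega}$ converges to the flow $\overline\varphi^t$ of $\Hb$ in the spectral topology $\gamma_c$ of \cite{V3}. Second, for every continuous $f$, the function $u^\eps$ converges locally uniformly to the variational solution $\overline u$ of
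\[
\tag{$HJH$}\partial_t\overline u+\Hb(\partial_x\overline u)=0,\qquad\overline u(0,x)=f(x).
\]
The definitions are recalled in Section \ref{S-gf}.

Viscosity solutions of coercive equations homogenize in the periodic case \cite{LPV}, in the convex case \cite{RT,So}, and in dimension one \cite{ATY,Gao}. They do not homogenize in general, by the examples of Ziliotto \cite{Zi} and of Feldman and Souganidis \cite{FS}. Variational solutions agree with viscosity solutions for convex $H$, but in general they differ from them and do not form a semigroup. Viterbo proved that they homogenize in the periodic case \cite{V2}. The Main Theorem of \cite{V3} states that every stochastic Hamiltonian homogenizes, in every dimension.

We show that this last statement is false as soon as $n\ge2$. Its proof has a gap, described in Section \ref{S-remarks}, which is also present for $n=1$. In that dimension we prove the statement by another method, and we compute $\Hb$.

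\begin{thm}[Main theorem]\label{main}\leavevmode
\begin{enumerate}
\item Let $n=1$. Every stochastic Hamiltonian homogenizes, and the convergence of $u^\eps$ is uniform with respect to $f$.

The limit is described as follows. For almost every $\lambda\ne0$, the unbounded components of $\{H=\lambda\}$ are almost surely finitely many curves, running from $x=-\infty$ to $x=+\infty$. Each of them has a deterministic mean momentum $\bar p=\lim_{x\to\infty}\frac1x\int^x p\,dx$, and
\[\Hb(\bar p)=\lambda .\]
The function $\Hb$ is Lipschitz, vanishes for $|p|\ge R$, and is constant on every interval which contains none of these mean momenta.
\item Let $n\ge2$, and let $\tau$ be any ergodic action which is free. There is a stochastic Hamiltonian, smooth and with each of its derivatives uniformly bounded, which does not homogenize. More precisely, there is a deterministic sequence $\eps_k\to0$ such that for $f=0$, almost surely and locally uniformly,
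\[
u^{\eps_{2k}}(t,x;\omega)\longrightarrow-t,\qquad u^{\eps_{2k+1}}(t,x;\omega)\longrightarrow t .
\]
The flows $\varphi^1_{\eps,\omega}$ almost surely have no $\gamma_c$-limit.
\end{enumerate}
\end{thm}

\begin{rems}\leavevmode
\begin{enumerate}
\item In (2) convergence fails even in law, and for every choice of the coefficient field.
\item Statement (2) applies to Bernoulli actions and to free linear flows on tori. So neither mixing nor discrete spectrum of the action can restore the theorem.
\item In (1), homogenization still holds if (H2) is replaced by continuity; see Section \ref{S-ext}.
\end{enumerate}
\end{rems}

Coercive Hamiltonians obey the same dichotomy.

\begin{cor}[Main corollary]\label{cor}
Replace \textup{(H3)} by the bounds
\[
h_-(|p|)\le H\le h_+(|p|),\qquad|\partial_pH|\le h^1(|p|),
\]
where $h_\pm,h^1$ are continuous and $h_-$ tends to $+\infty$. If $n=1$, there is a continuous coercive $\Hb$ such that, almost surely, $u^\eps\to\overline u$ locally uniformly for every uniformly continuous $f$. If $n\ge2$ and $\tau$ is free, this fails for some smooth Hamiltonian $h(p)+U(x;\omega)$ with $|U|\le1$.
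\end{cor}

The argument of \cite{V3} is really designed for almost periodic Hamiltonians, which it approximates by quasi-periodic ones. For the latter we replace convergence by an estimate, which is sharp for every choice of frequencies. Let $A:\R^n\to\R^d$ be a linear map whose image projects densely to $\T^d=\R^d/\Z^d$. For $\alpha,\beta>0$ set
\[
\Delta_A(\alpha,\beta)=\max_{\theta\in\T^d}\ \inf_{a\in\R^n}\big(\alpha|a|+\beta\dist(\theta,Aa)\big).
\]

\begin{thm}\label{rate}
Let $H(x,p;\omega)=K(Ax-\omega,p)$, $\omega\in\T^d$. Assume that $K$ is Lipschitz on $\T^d\times\R^n$, is $\ell$-Lipschitz in its first variable, and vanishes for $|p|\ge R$. There is a Lipschitz function $\Hb$ such that, for all $\omega$, all $\eps,t>0$ and all continuous $f$,
\[
\sup_x|u^\eps(t,x;\omega)-\overline u(t,x)|\le C_{n,d}\,\Delta_A(\eps R,\ell t).
\]
The constant depends only on $n$ and $d$. The spectral distance $\gamma_W(\varphi^t_{\eps,\omega},\overline\varphi^t)$ satisfies the same bound for every bounded domain $W$.

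Conversely, for all $A,R,\ell,\eps,t$ there is such a $K$ for which, with $f=0$, the supremum above is at least $\frac16\Delta_A(\eps R,\ell t)$.
\end{thm}

\begin{examples}\leavevmode
\begin{enumerate}
\item In the periodic case, $A$ is the identity and the error is at most $C_nR\eps$. This holds without convexity, uniformly in $t$ and $f$, and whatever the regularity of $H$ in $x$.
\item If the image of the ball of radius $L$ is $O(L^{-\nu})$-dense in $\T^d$, the error is $O(\eps^{\nu/(1+\nu)})$ for bounded times.
\end{enumerate}
\end{examples}

No rate is given in \cite{V2} or \cite{V3}. For viscosity solutions of periodic equations, the rate $O(\eps^{1/3})$ was proved in \cite{CDI}, and the rate $O(\eps)$ in \cite{TY} for convex Hamiltonians. Rates for one-dimensional convex quasi-periodic equations are in \cite{HTZ}.

We do not decide whether a finite range of dependence implies homogenization when $n\ge2$. The proofs go through the following steps.
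\begin{enumerate}
\item In Section \ref{S-gf} we introduce one quantity $\delta$ which controls both the flows and all the solutions. We also note that variational solutions respect smooth barriers.
\item In Section \ref{S-plane} we bound $\delta$, on a torus, by the spectral numbers of the solutions with linear initial data.
\item In Section \ref{S-counter} we draw barriers inside Rokhlin towers and prove part (2) of the Main Theorem.
\item In Section \ref{S-one} we assemble almost invariant curves out of the level sets of $H$ and prove part (1).
\item Theorem \ref{rate} is proved in Section \ref{S-qp}, and the Main Corollary in Section \ref{S-coercive}.
\end{enumerate}

\section{Notations and abbreviations}

\begin{itemize}
\item a.s.: almost surely. We usually omit $\omega$.
\item GFQI: generating function quadratic at infinity.
\item $H_*$, $H^*$: singular homology and cohomology with coefficients in $\Z/2$. The field plays no role in Sections \ref{S-gf} and \ref{S-counter}.
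\item $(S\ominus S')(y;\xi,\xi')=S(y;\xi)-S'(y;\xi')$.
\item $\LL(T^*N)$: the Lagrangians Hamiltonian isotopic to the zero section $0_N$, each with a primitive $f_L$ of $p\,dx$.
\item Hamilton's equations are $\dot x=\partial_pH$, $\dot p=-\partial_xH$. The flow acts on primitives by adding $\int(p\dot x-H)\,dt$.
\end{itemize}

\section{General remarks and attributions}\label{S-remarks}

The gap in \cite{V3} lies in the section ``Compactness and ergodicity''.\footnote{We follow the arXiv text of May 2021. The abstract of the published version also claims convergence for general ergodic actions.} It is shown there that a \emph{separable} metric space, on which a group acts ergodically by measure preserving isometries, is totally bounded up to a null set. This is then applied to the set of Hamiltonians $H_\omega$ with the spectral distance.

However, the distances $\gamma_W$ with $W$ bounded are not translation invariant, and the invariant distance, with $W=\R^n\times B(r)$, need not make this set separable. Take $H=\zeta(p)U(x;\omega)$, where $|\nabla U|\le1$ and $\zeta=1$ for $|p|\le2$. For $f=0$ and $\eps=1$ we have $u(1,x)=-U(x;\omega)$. So by \eqref{lower} below, the invariant distance between $H_\omega$ and $H_{\omega'}$ is at least $\sup_x|U(x;\omega)-U(x;\omega')|$ when $r>R$. If $U$ is made of independent bumps, this is bounded below for almost every pair $(\omega,\omega')$, which excludes separability.

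Several of our tools are borrowed. The use of long walls in two directions, each generation erasing the previous ones, is Ziliotto's idea \cite{Zi}. Feldman and Souganidis \cite{FS} showed that it works near any strict saddle. What we add in Section \ref{S-counter} is that smooth barriers carry it over to variational solutions, and that it can be realized over any free action. Proposition \ref{glue} is a form of Viterbo's inverse reduction inequality \cite{V4}. Bounding $\Hb$ by the values of $H$ on a Lagrangian goes back to \cite{V2}, the subadditivity argument of Section \ref{S-qp} to \cite{MVZ}, and working on $\T^d$ to \cite{V3}. The upper bound in Theorem \ref{rate} rests on the spectral bound for tori, which Viterbo conjectured with homogenization in view. Shelukhin proved it in \cite{Sh}, where he observes that it strengthens part of \cite{V2}.

\section{Generating functions and variational solutions}\label{S-gf}

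\subsection{Minmax values}
Let $Q$ be a non-degenerate quadratic form on a finite dimensional space $E$. Let $Y$ be a topological space, and $S:Y\times E\to\R$ a continuous function such that $S-Q$ is bounded. Put $F=Y\times\{Q<b\}$, with $b$ far below all the levels under consideration. The group $H^*(Y\times E,F)$ contains the Thom class $\mathsf T$ of the negative space of $Q$. We set
\[
c_-(S)=\sup\big\{a\mid\mathsf T=0\text{ in }H^*(\{S<a\},F)\big\},\qquad c_+(S)=-c_-(-S).
\]
If $Y$ is a closed manifold or a bounded domain, these are the numbers $c(1_Y,S)$ and $c(\mu_Y,S)$ of \cite{V1,V3}. If $Y$ is a point they coincide, by Alexander duality, and we write $c(S)$.

\begin{lem}\label{basic}\leavevmode
\begin{enumerate}
\item $c_\pm$ are non-decreasing in $S$ and commute with the addition of constants.
\item If $\pi:Y'\to Y$ is continuous, then $c_-(S)\le c_-(\pi^*S)\le c_+(\pi^*S)\le c_+(S)$.
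\item Let $G:E'\to\R$ be continuous and at bounded distance from a non-degenerate quadratic form, and let $\pi:E'\to Y$ be continuous. Then the function $G+\pi^*S$ on $E'\times E$ satisfies
\[c(G)+c_-(S)\le c(G+\pi^*S)\le c(G)+c_+(S).\]
\end{enumerate}
\end{lem}

\begin{proof}
The first two statements follow from naturality of the Thom class; for the middle inequality in (2), restrict to a point. For (3), let $a<c(G)$ and $a'<c_-(S)$. The two Thom classes lift to classes on $E'\times E$ relative to $\{G<a\}$ and to $\{\pi^*S<a'\}$. Their cup product lifts the Thom class of the sum, relative to the union of these two sets. This union contains $\{G+\pi^*S<a+a'\}$, which gives the lower bound. The upper bound follows by changing signs.
\end{proof}

\subsection{The generating function of a flow}
Call $H(x,p)$ \emph{admissible} if it is continuous, vanishes for large $|p|$, and is Lipschitz in $p$, uniformly in $x$. Call it \emph{regular} if moreover it is smooth with bounded derivatives.

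Let $H$ be regular and $|\partial_pH|\le C$. For small $s$, the problem
\[\partial_s\sigma+H(x,p+\partial_x\sigma)=0,\qquad\sigma|_{s=0}=0\]
has a classical solution $\sigma_s(x,p)$. For $m$ large, Chaperon's generating function is
\[
S_{H,t}(x,p;\xi)=\sum_{j=1}^{m-1}\langle p_j-p,x_{j+1}-x_j\rangle+\sum_{j=0}^{m-1}\sigma_{t/m}(x_{j+1},p_j),
\]
where $p_0=p$, $x_m=x$ and $\xi=(p_j-p,x_{j+1}-x_j)_{1\le j<m}$. The first sum is a fixed quadratic form $Q(\xi)$. The second is bounded and has bounded derivatives. We use the following standard properties \cite{Ch,Th,CV,Ro}.
\begin{enumerate}[label=(G\arabic*)]
\item The critical points of $S_{H,t}(x,p;\cdot)$ correspond to the trajectories with $p(0)=p$ and $x(t)=x$. At such a point $\partial_xS_{H,t}=p(t)-p$ and
\[S_{H,t}=\int_0^t\big(\langle p(s)-p,\dot x(s)\rangle-H\big)\,ds .\]
For fixed $p$, the map $(x,\xi)\mapsto\partial_\xi S_{H,t}$ is transverse to $0$.
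\item $S_{H(a+\cdot,\,b+\cdot),t}(x,p;\xi)=S_{H,t}(x+a,p+b;\xi)$.
\item If $H\ge H'$, then $S_{H,t}\le S_{H',t}$. In general $|S_{H,t}-S_{H',t}|\le t\sup|H-H'|$.
\item Suppose that $H,H'$ are $C$-Lipschitz in $p$ and agree over the points within distance $r>Ct$ of a set $X\subset\R^n$. Then over $X\times\R^n$ their generating functions differ by a fibrewise isotopy with bounded displacement.
\end{enumerate}
Property (G3) is the comparison principle for $\sigma$. For (G4), interpolate linearly between $H$ and $H'$. The resulting family $S_s$ has $\partial_sS_s=0$ wherever $|\nabla_\xi S_s|$ is small, so one can integrate the vector field $-\partial_sS_s\,\nabla_\xi S_s/|\nabla_\xi S_s|^2$.

For $f$ bounded and continuous, the variational solution is
\begin{equation}\label{varsol}
V^H_tf(x)=c\big((y,p,\xi)\mapsto f(y)+\langle p,x-y\rangle+S_{H,t}(x,p;\xi)\big).
\end{equation}
It does not depend on $m$. It is non-decreasing in $f$, non-increasing in $H$, and commutes with adding constants to $f$. If $f$ is smooth, $V_t^Hf(x)$ is the value of $f(x(0))+\int_0^t(p\dot x-H)$ on some trajectory from the graph of $df$ to the fibre over $x$. It depends only on the restrictions of $f$ and $H$ to a neighbourhood of $\overline B(x,Ct)$. We may therefore drop the boundedness of $f$.

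By (G3) and (G4), cutting off in $x$ and smoothing extends to admissible $H$ both \eqref{varsol} and the numbers $c_\pm$ over $X\times\R^n$, for $X$ bounded. For a Hamiltonian $g(p)$, the generating function reduces to $-tg(p)$.

If $W$ is a bounded domain in the variables $(x,p)$, then
\[\gamma_W(\varphi^t_H,\varphi^t_{H'})=(c_+-c_-)\big((S_{H,t}\ominus S_{H',t})|_W\big).\]
Convergence for $\gamma_c$ means convergence for every $\gamma_W$.\footnote{In \cite{V3} the base variables are the initial position and the final momentum. This amounts to replacing $H$ by $-H$. Our hypotheses, our counterexample and our formulas for $\Hb$ are all compatible with this change.} We have $c(S_{H,t}(x,0;\cdot))=V_t^H0(x)$, and $c(S_{H,t}(x,p;\cdot))=0$ for $|p|\ge R$. So if $W$ contains $(x,0)$ and a point with $|p|\ge R$, Lemma \ref{basic} gives
\begin{equation}\label{lower}
\gamma_W(\varphi^t_H,\varphi^t_{H'})\ge|V^H_t0(x)-V^{H'}_t0(x)|.
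\end{equation}

For $H$ and $g(p)$ admissible and $X$ bounded, we set
\[
\delta^t_X(H,g)=\max_\pm\big|c_\pm\big((S_{H,t}+tg)|_{X\times\R^n}\big)\big| .
\]

\begin{prop}\label{delta}
For every continuous $f$, every $x\in X$ and every bounded $W\subset X\times\R^n$,
\[
|V^H_tf(x)-V^g_tf(x)|\le\delta^t_X(H,g),\qquad\gamma_W(\varphi^t_H,\varphi^t_g)\le2\delta^t_X(H,g).
\]
Moreover $\delta^t_X(H_\eps,g)=\eps\,\delta^{t/\eps}_{X/\eps}(H,g)$.
\end{prop}

\begin{proof}
For the first inequality, apply Lemma \ref{basic}(3) to $S_{H,t}+tg$, with
\[G(y,p)=f(y)+\langle p,x-y\rangle-tg(p),\qquad\pi(y,p)=(x,p).\]
The second is Lemma \ref{basic}(2). Finally, the function $\sigma$ associated with $H_\eps$ is $\eps\sigma_{s/\eps}(x/\eps,p)$, which gives the scaling.
\end{proof}

\begin{lem}[Barriers]\label{barrier}
Let $H$ be regular, and let $v$ be smooth with bounded derivatives of all positive orders. If $f\le v$ and $H(x,dv(x))\ge\lambda$ for all $x$, then $V^H_tf\le v-\lambda t$. The same holds with all inequalities reversed.
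\end{lem}

\begin{proof}
Let $\chi(p)\ge0$ be smooth, compactly supported and equal to $1$ on the range of $dv$. Set
\[H'(x,p)=H(x,p)-\chi(p)\big(H(x,dv(x))-\lambda\big).\]
Then $H'\le H$, and the graph of $dv$ is a Lagrangian contained in $\{H'=\lambda\}$. This graph is thus invariant, so the only possible value of $V^{H'}_tv(x)$ is $v(x)-\lambda t$. By monotonicity, $V^H_tf\le V^{H'}_tv$. The other case is symmetric.
\end{proof}

\section{Spectral invariants on tori: from linear data to flows}\label{S-plane}

Let $N$ be a torus. For $L,L'\in\LL(T^*N)$ with GFQI $S,S'$, set $c_\pm(L,L')=c_\pm(S\ominus S')$, $c_\pm(L)=c_\pm(L,0_N)$ and $\gamma(L)=c_+(L)-c_-(L)$. We need five known facts. The first three are in \cite{V1,MVZ}.
\begin{enumerate}[label=(F\arabic*)]
\item The numbers $c_\pm(L)$ are values of $f_L$ at points of $L\cap0_N$.
\item We have $c_+(L,L')=-c_-(L',L)$ and $c_+(L,L'')\le c_+(L,L')+c_+(L',L'')$. For a Hamiltonian isotopy $\psi$, we have $c_\pm(\psi L,\psi L')=c_\pm(L,L')$.
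\item If $\psi^t$ is the flow of an autonomous $H$ and $t\ge0$, then
\[-t\max_LH\le c_\pm(\psi^tL,L)\le-t\min_LH.\]
\item (Kislev and Shelukhin \cite{KS}; see also \cite{V4}.) The finite bars in the barcode of $(L,0_N)$ have length at most $\gamma(L)$. This barcode is that of the sublevel sets of $S$ \cite{V5}, and its infinite bars start at or above $c_-(L)$. Hence, if $a<c_-(L)$ and $s>\gamma(L)$, the map
\[H_*(\{S<a-s\},F)\longrightarrow H_*(\{S<a\},F)\]
is zero.
\item (Shelukhin \cite{Sh}; other proofs are in \cite{GV,V4}.) There is a constant $C_d$ such that every $L\in\LL(T^*\T^d)$ whose covectors $\Theta$ satisfy $\max_i|\Theta_i|\le\rho$ has $\gamma(L)\le C_d\rho$.
\end{enumerate}

We prove the version of the inverse reduction inequality \cite{V4} that we need, since our parameter space is not compact.

\begin{prop}\label{glue}
Let $\Sigma(\theta,p;\xi)$ be defined on $N\times\R^n\times E$. Assume that $\Sigma-Q$ is bounded and Lipschitz. Assume also that each $\Sigma_p=\Sigma(\cdot,p;\cdot)$ is a GFQI of an element of $\LL(T^*N)$, and that $|c_\pm(\Sigma_p)|\le\eta$. Then, over the base $N\times\R^n$,
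\[|c_\pm(\Sigma)|\le(2n+3)\eta .\]
\end{prop}

\begin{proof}
For $O\subset\R^n$ open, let $M_a(O)$ be the homology of the part of $(\{\Sigma<a\},F)$ lying over $N\times O$. The level $b$ defining $F$ is taken below the critical values of all the $\Sigma_p$, which are uniformly bounded. Say that $O$ has \emph{delay} $s$ if $M_{a-s}(O)\to M_a(O)$ is zero for all $a\le-\eta$.

Fix $s>2\eta$, and $\kappa>0$ with $s-2\kappa>2\eta$. If $O$ has small diameter and $p\in O$, then $|\Sigma-\Sigma_p|\le\kappa$ over $O$. The inclusion of $\{\Sigma<a-s\}$ in $\{\Sigma<a\}$ over $O$ then factors through
\[
O\times\{\Sigma_p<a-s+\kappa\}\subset O\times\{\Sigma_p<a-\kappa\}.
\]
By (F4) and the K\"unneth formula, $O$ has delay $s$. So does any disjoint union of such small open sets.

Suppose that $O$ and $O'$ have delay $s_1$, and that $O\cap O'$ has delay $s_2$. Take a class in $M_{a-s_1-s_2}(O\cup O')$. Its Mayer--Vietoris boundary vanishes at the level $a-s_1$. At that level the class therefore comes from $O$ and $O'$, and so it vanishes at the level $a$. Thus $O\cup O'$ has delay $s_1+s_2$.

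Using a fine triangulation, cover $\R^n$ by $n+1$ open sets, each a disjoint union of small ones. Every open subset of one of them has delay $s$. By induction $\R^n$ has delay $(n+1)s$. The Thom class then vanishes on $\{\Sigma<-\eta-(n+1)s\}$. Letting $s$ decrease to $2\eta$ gives $c_-(\Sigma)\ge-(2n+3)\eta$. The same argument for $-\Sigma$ bounds $c_+(\Sigma)$ from above.
\end{proof}

\section{Non-homogenization in dimension at least two}\label{S-counter}

We prove part (2) of the Main Theorem.

\subsection{The potential}
We use Rokhlin's lemma for free actions of $\R^n$ \cite{Li}. Given a cube $I=[-L,L]^n$ and $\kappa>0$, there is a measurable set $B\subset\Omega$ such that $(a,\beta)\mapsto\tau_a\beta$ is injective on $I\times B$ and has an image of measure at least $1-\kappa$. On this image, $\mu$ is the product of Lebesgue measure on $I$ and a measure on $B$.

Put $Z(\omega)=\{z\mid\tau_{-z}\omega\in B\}$, so that $Z(\tau_a\omega)=Z(\omega)+a$. The cubes $z+I$, $z\in Z(\omega)$, are disjoint. The origin lies in one of them with probability at least $1-\kappa$, and its position in that cube is then uniformly distributed.

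Set $r_0=1$ and, for $k\ge1$,
\[
s_k=4^kr_{k-1},\qquad r_k=k^2s_k,\qquad L_k=2^kr_k,\qquad\eps_k=\frac1{ks_k}.
\]
Let $Z_k(\omega)$ be given by Rokhlin's lemma with $L=L_k$ and $\kappa=2^{-k}$. Let $i(k)=1$ for $k$ even and $i(k)=2$ for $k$ odd. Choose a smooth $\rho_k:\R^n\to[0,1]$ which equals $1$ on
\[
\big\{a\ \big|\ \dist(a_{i(k)},s_k\Z)\le1,\ \ |a|_\infty\le L_k-2^{k+1}\big\}
\]
and vanishes outside the $2^k$-neighbourhood of this set. We can arrange that $|D^j\rho_k|\le C_j2^{-k}$ for all $j\ge1$. Define $U_0=0$ and
\[
\chi_k(x;\omega)=\sum_{z\in Z_k(\omega)}\rho_k(x-z),\qquad U_k=(1-\chi_k)U_{k-1}+(-1)^k\chi_k .
\]
These functions are stationary, and $|U_k|\le1$. For $j\ge1$, Leibniz's rule gives
\[
\sup|D^jU_k|\le\sup|D^jU_{k-1}|+C_j'2^{-k}\big(1+\|U_{k-1}\|_{C^{j-1}}\big).
\]
By induction on $j$, each derivative of $U_k$ is bounded independently of $k$ and $\omega$.

Consider the event that the following two conditions hold.
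\begin{itemize}
\item The ball $B(0,r_k)$ lies in a cube of generation $k$, at distance at least $2^{k+1}$ from its boundary.
\item The function $\chi_k$ vanishes on $B(0,r_{k-1})$.
\end{itemize}
The probability that it fails is at most
\[
2^{-k}+O\Big(\frac{r_k+2^{k+1}}{L_k}\Big)+O\Big(\frac{r_{k-1}+2^k+1}{s_k}\Big)=O(2^{-k}).
\]
By the Borel--Cantelli lemma, it a.s.\ holds for all large $k$. So on an invariant set of full measure, the sequence $U_k$ is eventually constant on each compact set. Let $U$ be its limit there, and let $U=0$ elsewhere. For large $k$ we have $U=U_k$ on $B(0,r_k)$. This proves:

\begin{lem}\label{walls}
The potential $U$ is stationary and smooth, with $|U|\le1$ and uniformly bounded derivatives. Almost surely, for all large $k$, there is a translate $J_k$ of $s_k\Z$ such that $U(x)=(-1)^k$ whenever $|x|<r_k$ and $\dist(x_{i(k)},J_k)\le1$.
\end{lem}

\subsection{The solutions}
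Let $h$ be smooth and equal to $p_1^2-p_2^2$ for $|p|\le2$. Let $\zeta$ be smooth, compactly supported and equal to $1$ for $|p|\le2$. Set
\[
H(x,p;\omega)=\zeta(p)\big(h(p)+U(x;\omega)\big).
\]
This is a stochastic Hamiltonian. Its constant $C$ can be chosen to be valid for every potential bounded by $1$. Put $u(t,x)=V_t^H0(x)$. Since $|H(x,0)|\le1$, Lemma \ref{barrier} with $v=0$ gives $|u(t,x)|\le t$.

Fix a smooth function $\beta$ on $\R$ with $0\le\beta(s)\le2|s|$ and $|\beta'|\le2$, such that $|\beta'(s)|=2$ for $|s|\ge1$.

Let $k$ be large and even, and let $|x|+Ct<r_k-1$. Choose $a\in J_k$ with $|x_1-a|\le s_k$. By locality, $u(t,x)$ does not change if we modify $U$ outside $B(0,r_k-1)$. So we may assume that $U=1$ on the whole slab $\{|y_1-a|\le1\}$, while still $|U|\le1$. The function $v(y)=\beta(y_1-a)\ge0$ satisfies
\[
H(y,dv(y))=\beta'(y_1-a)^2+U(y)\ge1
\]
everywhere, because $U=1$ on the slab and $\beta'^2=4$ off it. Lemma \ref{barrier} gives $u(t,x)\le2s_k-t$.

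If $k$ is large and odd, we take $v(y)=-\beta(y_2-a)\le0$ instead. After the same modification, with $U=-1$ on the slab, we have $H(y,dv(y))=-\beta'^2+U\le-1$. Hence $u(t,x)\ge t-2s_k$.

Now $u^\eps(t,x)=\eps u(t/\eps,x/\eps)$, while $\eps_ks_k=1/k$ and $\eps_kr_k=k$. Thus a.s., for all large $k$,
\[
\big|u^{\eps_k}(t,x)+(-1)^kt\big|\le\frac2k\qquad\text{when }|x|+Ct\le k-1 .
\]
By \eqref{lower}, the flows $\varphi^1_{\eps_k,\omega}$ do not form a Cauchy sequence for $\gamma_c$. This proves part (2) of the Main Theorem.\qed

\section{Homogenization in dimension one}\label{S-one}

Here $n=1$. We use Birkhoff's theorem in the following form. If $\phi$ is a stationary integrable process, then a.s.
\[
\int_x^{x'}\phi=(x'-x)\,\mathbb E\phi+o(P)\qquad\text{uniformly in }|x|,|x'|\le P .
\]

\subsection{Level curves}
Let $\nu_\lambda(x)$ be the number of $p$ such that $H(x,p)=\lambda$. Call $\lambda\ne0$ \emph{good} if $\mathbb E\,\nu_\lambda(0)<\infty$ and $\lambda$ is a.s.\ a regular value of $H$. The area formula gives
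\[
\int\nu_\lambda(0)\,d\lambda=\int|\partial_pH(0,p)|\,dp\le2RC .
\]
The critical values of a $C^{1,1}$ function on the plane form a null set \cite{Ba}. By Fubini's theorem, almost every $\lambda$ is good.

For good $\lambda$, the set $\{H=\lambda\}$ is a.s.\ a closed $C^1$ submanifold of the plane, contained in the strip $|p|<R$. It is thus a locally finite union of circles and properly embedded lines. A line is \emph{crossing} if it has one end at $x=-\infty$ and the other at $x=+\infty$.

\begin{lem}\label{lines}
For good $\lambda$, a.s.\ all the lines in $\{H=\lambda\}$ are crossing, and their number is finite and deterministic.
\end{lem}

\begin{proof}
A line with both ends at $+\infty$ has a smallest abscissa. Suppose that such lines exist with positive probability. By Poincar\'e recurrence, with positive probability infinitely many of them have a negative smallest abscissa. They all meet $\{x=0\}$, which contradicts $\nu_\lambda(0)<\infty$. The case of $-\infty$ is symmetric. Crossing lines also meet $\{x=0\}$, so there are finitely many. Their number is invariant, hence constant.
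\end{proof}

Disjoint crossing lines are ordered from bottom to top. The line of a given rank therefore depends equivariantly on $\omega$. We orient it from left to right.

\begin{lem}\label{mean}
Let $\Lambda$ be the crossing line of a given rank at a good level $\lambda$. There is a deterministic number $\bar p$ such that a.s.\ the following holds as $P\to\infty$, uniformly over all pairs where $z=(x,p)$ precedes $z'=(x',p')$ on $\Lambda$.
\begin{enumerate}
\item If $\min(|x|,|x'|)\le P$, then $x'\ge x-o(P)$.
\item If $\max(|x|,|x'|)\le P$, then $\int_z^{z'}p\,dx=\bar p\,(x'-x)+o(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w(y)$ be the horizontal width of the smallest arc of $\Lambda$ which contains all its points over $y$. This is a finite stationary process.

Let $0<\kappa<1$, and suppose that $x'<x-\kappa P$ in (1). For $y\in[x',x]$, the line passes over $y$ before $z$ and again after $z'$. Hence $w(y)>\kappa P$, and this holds on a subinterval of $[-2P,2P]$ of length $\kappa P$. Choose $D$ with $\mu(w(0)>D)<\kappa/5$. By Birkhoff's theorem, for large $P$ the set $\{y\in[-2P,2P]\mid w(y)>D\}$ has measure less than $\kappa P$. This is a contradiction, and (1) follows.

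Let $q(y)$ be the sum of the numbers $\pm p$ over the points $(y,p)$ of $\Lambda$, where the sign is that of $dx$ along $\Lambda$. This process is stationary and $|q|\le R\nu_\lambda$. Put $\bar p=\mathbb Eq(0)$. By the area formula, $\int_z^{z'}p\,dx$ is the integral in $y$ of the same sum, restricted to the arc from $z$ to $z'$. By (1), there are two intervals of length $o(P)$, around $x$ and $x'$, outside which the restricted sum equals $q$ on $[x,x']$ and zero elsewhere. So $\int_z^{z'}p\,dx$ differs from $\int_x^{x'}q$ by at most the integral of $R\nu_\lambda$ over these two intervals. Birkhoff's theorem, applied to $q$ and $\nu_\lambda$, gives (2).
\end{proof}

\subsection{Arcs with prescribed mean momentum}
Fix $\eta>0$, and note that $|H|\le RC$. Choose finitely many good levels, with consecutive gaps at most $\eta$, the lowest below $-RC$ and the highest above $RC$. Let $\mathcal Z$ be the union of the corresponding level sets, and let $\Lambda_1,\dots,\Lambda_k$ be its lines, from bottom to top. Add to them
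\[\Lambda_0=\{p=-R\},\qquad\Lambda_{k+1}=\{p=R\},\]
which satisfy Lemma \ref{mean} trivially. Write $\bar p_j$ for the mean momentum of $\Lambda_j$, and $e_j$ for the value of $H$ on it. These numbers are deterministic. Since $\bar p_0=-R$ and $\bar p_{k+1}=R$, every point of $[-R,R]$ lies between $\bar p_j$ and $\bar p_{j+1}$ for some $j$.

A \emph{bridge} is a simple piecewise $C^1$ arc from $\Lambda_j$ to $\Lambda_{j+1}$ whose interior lies between these two lines and avoids $\mathcal Z$. Along a bridge, $H$ stays between two consecutive chosen levels. So $|H-e_j|\le\eta$ on the union of $\Lambda_j$, $\Lambda_{j+1}$ and their bridges.

\begin{lem}\label{bridges}
There is a constant $D$ such that a.s., for each $j$, every point of $[-P,P]$ is within $o(P)$ of the projection of a bridge from $\Lambda_j$ to $\Lambda_{j+1}$ of length at most $D$.
\end{lem}

\begin{proof}
Join the two lines by an arc in the region between them. The only components of $\mathcal Z$ in this region are circles, and the arc meets finitely many of them. The discs which they bound are disjoint from the lines, since the lines are connected and unbounded.

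Follow the arc up to the first circle that it meets. Go around this circle on the outside, in a thin collar containing no other point of $\mathcal Z$. Rejoin the arc just after its last exit from the disc. After finitely many such steps, and after erasing loops, we have a bridge.

For $D$ large, there is thus with positive probability a bridge of length at most $D$ over $[-D,D]$. By Birkhoff's theorem, the translates of this event occur with positive density on both half-lines. So their gaps in $[-P,P]$ are $o(P)$.
\end{proof}

\begin{prop}\label{arcs}
Almost surely, for every $\kappa>0$ and all large $P$, the following holds. For each $j$ and each $p_0$ between $\bar p_j$ and $\bar p_{j+1}$, there is a simple piecewise $C^1$ arc $\alpha$ such that:
\begin{enumerate}
\item $\alpha$ joins $\{x=-P\}$ to $\{x=P\}$, and meets these two sets only at its ends;
\item $|H-e_j|\le\eta$ on $\alpha$;
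\item $\big|\int_{\alpha'}(p-p_0)\,dx\big|\le\kappa P$ for every subarc $\alpha'$.
\end{enumerate}
\end{prop}

\begin{proof}
Cut $[-2P,2P]$ into $M$ equal intervals. One of the slopes $\bar p_j-p_0$ and $\bar p_{j+1}-p_0$ is non-negative, and the other is non-positive. Going from left to right, assign one of them to each interval so as to head towards zero. The resulting piecewise linear function $\phi$, with $\phi(-2P)=0$, satisfies
\[|\phi|\le4P|\bar p_{j+1}-\bar p_j|/M .\]
Fix $M$, independently of $P$, so that this is at most $\kappa P/4$ for all $j$.

Over each interval, follow the corresponding line $\Lambda_j$ or $\Lambda_{j+1}$. When the line changes, use a bridge of length at most $D$ located within $o(P)$ of the division point. For large $P$ these bridges are disjoint. By Lemma \ref{mean}(1), their feet occur on each line in the same order as on the $x$-axis. The path obtained is therefore simple.

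The path has at most $2M$ pieces. By Lemma \ref{mean}, the primitive of $(p-p_0)\,dx$ along it equals $\phi(x)+o(P)$, uniformly in $p_0$. Stop the path when it first reaches $x=P$, and keep the part which follows its last visit to $x=-P$.
\end{proof}

\subsection{Proof of part (1) of the Main Theorem}
We close up these arcs by a reflection. Let $H^P$ be the function which equals $H$ for $|x|\le P$, is even with respect to $x=P$, and has period $4P$ in $x$. It is admissible, with the same constants $R$ and $C$. Put $N=\R/4P\Z$.

Let $\psi^t$ be the flow of $H^P(x,p_0+p)$ on $T^*N$. By (G1), the function $S_{H^P,t}(\cdot,p_0;\cdot)$ is a GFQI of $\psi^t0_N$. Set
\[c^\pm_{t,P}(p_0)=c_\pm(\psi^t0_N).\]
Here and below, $H^P$ is first replaced by a regular periodic approximation, and we pass to the limit by (G3). The functions $c^\pm_{t,P}$ are $Ct$-Lipschitz by (G2) and (G3), and they vanish for $|p_0|\ge R$ by (F3).

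Let $\alpha$ be given by Proposition \ref{arcs}. Together with its mirror image in $\{x=P\}$, it forms a simple closed curve going once around $T^*N$. The integral of $(p-p_0)\,dx$ over any subarc of this curve, cut at $x=-P$, is at most $2\kappa P$ in absolute value. A vertical translation by at most $\kappa/2$ makes the total integral vanish. It adds at most $2\kappa P$ to the oscillation of the primitive.

Round the corners and translate by $-p_0$. We get a smooth embedded exact curve $L$ going once around the cylinder, and such a curve is Hamiltonian isotopic to $0_N$. By (F1), $\gamma(L)\le5\kappa P$. On $L$ we have
\[|H^P(x,p_0+p)-e_j|\le\eta+C\kappa .\]
By (F2),
\begin{align*}
c_+(\psi^t0_N,0_N)&\le c_+(\psi^t0_N,\psi^tL)+c_+(\psi^tL,L)+c_+(L,0_N)\\
&=c_+(\psi^tL,L)+\gamma(L).
\end{align*}
Likewise $c_-(\psi^t0_N,0_N)\ge c_-(\psi^tL,L)-\gamma(L)$. With (F3), we obtain for all $t\ge0$
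\begin{equation}\label{key}
|c^\pm_{t,P}(p_0)+te_j|\le t(\eta+C\kappa)+5\kappa P .
\end{equation}
This holds a.s., for every $\kappa$ and all large $P$, simultaneously for all $j$ and all $p_0$ between $\bar p_j$ and $\bar p_{j+1}$.

Take $t=P$ in \eqref{key}, and let $\eta$ run through a sequence tending to $0$. We find that $-c^\pm_{P,P}/P$ a.s.\ converge uniformly to one deterministic function $\Hb$. This function is $C$-Lipschitz and vanishes for $|p|\ge R$. For any choice of $\eta$ and of the levels, it satisfies
\begin{equation}\label{formula}
|\Hb(p_0)-e_j|\le\eta\qquad\text{for $p_0$ between $\bar p_j$ and $\bar p_{j+1}$.}
\end{equation}
Combining \eqref{key} and \eqref{formula}, we get a.s.
\[
\sup_{0\le t\le P}\ \sup_{p_0\in\R}\ |c^\pm_{t,P}(p_0)+t\Hb(p_0)|=o(P).
\]

Apply Proposition \ref{glue} to $S_{H^P,t}+t\Hb$, and pull back by the map $[-r,r]\times\R\to N\times\R$. By (G4), we may replace $H^P$ by $H$ when $r+Ct<P$. So $\delta^t_{[-r,r]}(H,\Hb)=o(P)$, uniformly for $t\le P$ and $r+Ct<P$. Given $M$, choose $P=(2+C)M/\eps$. By scaling,
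\[
\sup_{0\le t\le M}\delta^t_{[-M,M]}(H_\eps,\Hb)\longrightarrow0\qquad\text{a.s.}
\]
Proposition \ref{delta} now gives the convergence of the flows, and that of the solutions uniformly in $f$.

It remains to identify $\Hb$. Any good $\lambda$ can be included among the chosen levels, with $\eta$ as small as we like. So \eqref{formula} gives $\Hb(\bar p)=\lambda$ for the mean momentum $\bar p$ of each line of $\{H=\lambda\}$. If an interval of $(-R,R)$ contains no such mean momentum, then for every $\eta$ it lies between $\bar p_j$ and $\bar p_{j+1}$ for some $j$. By \eqref{formula}, $\Hb$ is constant on it.\qed

\section{Homogenization in the quasi-periodic case}\label{S-qp}

We prove Theorem \ref{rate}. Since $\Delta_A$ is homogeneous of degree one, scaling reduces it to the case $\eps=1$. For $t>0$, define a norm on $\R^d$ by
\[
\|v\|_t=\inf\{R|a|+\ell t|z|\mid v=Aa+z\}.
\]
Then $\Delta(t)=\Delta_A(R,\ell t)$ is the largest distance, in this norm, from a point of $\R^d$ to $\Z^d$. Density of the image of $A$ implies $\Delta(t)=o(t)$.

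\subsection{The upper bound}
Assume first that $K$ is smooth. Put $H^\theta(x,p)=K(\theta+Ax,p)$ and
\[
\Sigma^t(\theta,p;\xi)=S_{H^\theta,t}(0,p;\xi).
\]
By (G2),
\begin{equation}\label{leaf}
S_{H^\theta,t}(x,p;\xi)=\Sigma^t(\theta+Ax,p;\xi).
\end{equation}
Fix $p$. Let $L^t\subset T^*\T^d$ be the image of the zero section by the time $t$ flow of
\[(\theta,\Theta)\longmapsto K(\theta,p+A^*\Theta).\]

\begin{lem}\label{lift}
The function $\Sigma^t(\cdot,p;\cdot)$ is a GFQI of $L^t$, and $\gamma(L^t)\le C'_d\,\Delta(t)$.
\end{lem}

\begin{proof}
Let $(x(s),p(s))$ be a trajectory of $H^\theta$ with $p(0)=p$ and $x(t)=0$. Set
\[
\theta(s)=\theta+Ax(s),\qquad\Theta(s)=-\int_0^s\partial_\theta K(\theta(r),p(r))\,dr .
\]
Then $p(s)=p+A^*\Theta(s)$. This defines a bijection with the trajectories in $T^*\T^d$ which start on the zero section and end over $\theta$. By (G1), the critical value of $\Sigma^t$ is the action of the corresponding trajectory. Differentiating the action with respect to the parameter $\theta$ gives $\partial_\theta\Sigma^t=\Theta(t)$. Transversality follows from (G1) and \eqref{leaf}. This proves the first claim.

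On $L^t$ we have $|\Theta|\le\ell t$. We also have $|A^*\Theta|=|p(t)-p|\le2R$, since the flow of $H^\theta$ fixes all points with $|p|\ge R$. Hence
\[|\langle\Theta,v\rangle|\le2\|v\|_t\qquad\text{for all }v\in\R^d .\]

Given $m\in\Z^d$, subdivide the segment $[0,m]$ into steps of norm at most $\Delta(t)$, and replace each division point by a nearest lattice point. This shows that $\Z^d$ is generated by vectors of norm at most $3\Delta(t)$. Choose $d$ independent ones, $m_1,\dots,m_d$. The lattice $\Z^d$ has a basis with $v_i\in\sum_{j\le i}[0,1]\,m_j$, so that $\|v_i\|_t\le3d\Delta(t)$. In the coordinates on $\T^d$ given by this basis, $L^t$ is contained in $\{\max_i|\Theta_i|\le6d\Delta(t)\}$. We conclude by (F5).
\end{proof}

By (F2), $c_+(L^t)$ is subadditive in $t$ and $c_-(L^t)$ is superadditive. So $c_+(L^t)/t$ converges to its infimum and $c_-(L^t)/t$ to its supremum. The two limits agree, because $\gamma(L^t)=o(t)$. Call their common value $-\Hb(p)$. For every $t$ we then have $c_-(L^t)\le-t\Hb(p)\le c_+(L^t)$, and therefore
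\[
|c_\pm(L^t)+t\Hb(p)|\le C'_d\,\Delta(t).
\]
By (G2) and (G3), $\Hb$ is Lipschitz in $p$ and $1$-Lipschitz as a function of $K$ for the uniform norm. It vanishes for $|p|\ge R$.

Apply Proposition \ref{glue} to $\Sigma^t+t\Hb$, and pull back by $(x,p)\mapsto(Ax-\omega,p)$. By \eqref{leaf}, for every bounded $X$,
\[
\delta^t_X(H,\Hb)\le(2n+3)\,C'_d\,\Delta(t).
\]
This inequality extends to Lipschitz $K$ by mollification, which does not increase $\ell$ and changes $R$ arbitrarily little. Proposition \ref{delta} gives the upper bounds of Theorem \ref{rate}.

\subsection{The lower bound}
Fix $t$, and let $w(\theta)=\min_{m\in\Z^d}\|\theta-m\|_t$. This function is $\ell t$-Lipschitz on $\T^d$. Along an orbit, $x\mapsto w(Ax-\omega)$ is $R$-Lipschitz, with infimum $0$ and supremum $\Delta(t)$. Take
\[
K(\theta,p)=\frac{\zeta(p)\,w(\theta)}{3t},
\]
where $0\le\zeta\le1$ is smooth, equal to $1$ for $|p|\le R/2$, and zero for $|p|\ge R$.

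Replace $w$ for a moment by a mollification. The trajectories issued from the zero section then satisfy $\dot x=0$ and $|p|\le R/3$ up to time $t$. So the solution with $f=0$ is
\[u(t,x)=-\tfrac13w(Ax-\omega).\]
By (G3) this formula holds for $w$ itself. Its oscillation in $x$ is $\Delta(t)/3$, whereas $\overline u(t,\cdot)$ is constant. The error is thus at least $\Delta(t)/6$.\qed

\section{The coercive case}\label{S-coercive}

We prove Corollary \ref{cor}. Let $f$ be $r$-Lipschitz. Choose $\rho>r+1$ such that $h_-(s)>\max_{[0,r+1]}h_+$ for all $s\ge\rho$. By conservation of energy, trajectories starting in $\{|p|\le r+1\}$ remain in $\{|p|<\rho\}$, for all $\eps$ and $\omega$. The variational solution is defined, as usual \cite{CV}, by truncation: it is the solution for $\zeta(p)H$, where $\zeta$ is a smooth cut-off equal to $1$ on $\{|p|\le\rho\}$. It does not depend on $\zeta$, and $\zeta H$ satisfies (H1)--(H3).

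Let $n=1$, and apply the Main Theorem to a sequence of such truncations with $r\to\infty$. Taking $f$ linear shows that, on each bounded set, their homogenized Hamiltonians eventually coincide. This defines a continuous $\Hb$. Lemma \ref{barrier} with $v$ linear gives $h_-(|p|)\le\Hb(p)\le h_+(|p|)$. Convergence follows for all Lipschitz $f$. It extends to uniformly continuous $f$, since these are uniform limits of Lipschitz functions and $V_t$ does not increase uniform distances.

Let $n\ge2$. Take $H=h(p)+U(x;\omega)$ with $h$ and $U$ as in Section \ref{S-counter}, and $h(p)=|p|^2$ for large $|p|$. Its truncations are Hamiltonians of the form treated in that section, so $u^\eps$ does not converge for $f=0$.\qed

The same truncation shows that, for coercive quasi-periodic Hamiltonians with $K$ locally Lipschitz, the upper bound of Theorem \ref{rate} holds for Lipschitz $f$. The numbers $R$ and $\ell$ then depend on the Lipschitz constant of $f$.

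\section{Extending the Main Theorem}\label{S-ext}

\begin{enumerate}[leftmargin=*]
\item \emph{Uniform limits.} By (G3), the property $\delta^t_X(H_\eps,\Hb)\to0$ passes to uniform limits of Hamiltonians. So Theorem \ref{rate} implies homogenization for admissible Hamiltonians which are almost periodic in the sense of Bohr, uniformly in $p$.

For $n=1$, it also allows us to replace (H2) by continuity, reading (H3) as a Lipschitz bound. Given $\eta>0$, let $r(y)$ be the largest $r\le1$ such that $|H(x,p)-H(y,p)|\le\eta$ for all $p$ and all $|x-y|\le r$. This function is locally bounded below. Average $H(y,p)$ over $y$ with weights proportional to $\chi((x-y)/r(y))$, where $\chi$ is a smooth bump on $[-1,1]$, and then mollify in $p$. The result is a smooth stochastic Hamiltonian within $2\eta$ of $H$.

\item \emph{Actions with periods.} By ergodicity, the stabilizer $\Gamma$ of $\omega$ is a.s.\ constant. Let $E$ be its linear span and $k$ the codimension of $E$. If $k=0$, the Hamiltonians are periodic and they homogenize. If $k\ge2$, the group $\R^n/E$ acts freely on the quotient of $\Omega$ by the compact group $E/\Gamma$. Section \ref{S-counter} then gives a counterexample, with a potential constant along $E$. Among all ergodic actions, the only case left open is therefore $k=1$ with $n\ge2$.

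\item \emph{Finite range of dependence.} The potential of Section \ref{S-counter} has correlations at all distances. We do not know whether variational solutions homogenize for $n\ge2$ when $H$ has a finite range of dependence. Our bounds on spectral norms come either from planar topology or from the compactness of $\T^d$, and neither is available in that setting.
\end{enumerate}

\begin{thebibliography}{MVZ}

\bibitem[ATY]{ATY} S. N. Armstrong, H. V. Tran and Y. Yu, \emph{Stochastic homogenization of nonconvex Hamilton--Jacobi equations in one space dimension.} J. Differential Equations 261 (2016), 2702--2737.

\bibitem[Ba]{Ba} S. M. Bates, \emph{Toward a precise smoothness hypothesis in Sard's theorem.} Proc. Amer. Math. Soc. 117 (1993), 279--283.

\bibitem[CDI]{CDI} I. Capuzzo-Dolcetta and H. Ishii, \emph{On the rate of convergence in homogenization of Hamilton--Jacobi equations.} Indiana Univ. Math. J. 50 (2001), 1113--1129.

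\bibitem[CV]{CV} F. Cardin and C. Viterbo, \emph{Commuting Hamiltonians and Hamilton--Jacobi multi-time equations.} Duke Math. J. 144 (2008), 235--284.

\bibitem[Ch]{Ch} M. Chaperon, \emph{Lois de conservation et g\'eom\'etrie symplectique.} C. R. Acad. Sci. Paris S\'er. I Math. 312 (1991), 345--348.

\bibitem[FS]{FS} W. M. Feldman and P. E. Souganidis, \emph{Homogenization and non-homogenization of certain non-convex Hamilton--Jacobi equations.} J. Math. Pures Appl. 108 (2017), 751--782.

\bibitem[Gao]{Gao} H. Gao, \emph{Random homogenization of coercive Hamilton--Jacobi equations in 1d.} Calc. Var. Partial Differential Equations 55 (2016), no. 2.

\bibitem[GV]{GV} S. Guillermou and N. Vichery, \emph{Viterbo's spectral bound conjecture for homogeneous spaces.} arXiv:2203.13700.

\bibitem[HTZ]{HTZ} B. Hu, S. N. T. Tu and J. Zhang, \emph{Polynomial convergence rate for quasi-periodic homogenization of Hamilton--Jacobi equations and application to ergodic estimates.} arXiv:2405.11516.

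\bibitem[KS]{KS} A. Kislev and E. Shelukhin, \emph{Bounds on spectral norms and barcodes.} Geom. Topol. 25 (2021), 3257--3350.

\bibitem[Li]{Li} D. A. Lind, \emph{Locally compact measure preserving flows.} Adv. Math. 15 (1975), 175--193.

\bibitem[LPV]{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, \emph{Homogenization of Hamilton--Jacobi equations.} Unpublished preprint.

\bibitem[MVZ]{MVZ} A. Monzner, N. Vichery and F. Zapolsky, \emph{Partial quasimorphisms and quasistates on cotangent bundles, and symplectic homogenization.} J. Mod. Dyn. 6 (2012), 205--249.

\bibitem[RT]{RT} F. Rezakhanlou and J. E. Tarver, \emph{Homogenization for stochastic Hamilton--Jacobi equations.} Arch. Ration. Mech. Anal. 151 (2000), 277--309.

\bibitem[Ro]{Ro} V. Roos, \emph{Variational and viscosity operators for the evolutionary Hamilton--Jacobi equation.} Commun. Contemp. Math. 21 (2019), 1850018.

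\bibitem[Sh]{Sh} E. Shelukhin, \emph{Symplectic cohomology and a conjecture of Viterbo.} Geom. Funct. Anal. 32 (2022), 1514--1543.

\bibitem[So]{So} P. E. Souganidis, \emph{Stochastic homogenization of Hamilton--Jacobi equations and some applications.} Asymptot. Anal. 20 (1999), 1--11.

\bibitem[Th]{Th} D. Th\'eret, \emph{A complete proof of Viterbo's uniqueness theorem on generating functions.} Topology Appl. 96 (1999), 249--266.

\bibitem[TY]{TY} H. V. Tran and Y. Yu, \emph{Optimal convergence rate for periodic homogenization of convex Hamilton--Jacobi equations.} arXiv:2112.06896.

\bibitem[V1]{V1} C. Viterbo, \emph{Symplectic topology as the geometry of generating functions.} Math. Ann. 292 (1992), 685--710.

\bibitem[V2]{V2} C. Viterbo, \emph{Symplectic homogenization.} J. \'Ec. polytech. Math. 10 (2023), 67--140.

\bibitem[V3]{V3} C. Viterbo, \emph{Stochastic homogenization for variational solutions of Hamilton--Jacobi equations.} arXiv:2105.04445; Anal. PDE 18 (2025), 805--856.

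\bibitem[V4]{V4} C. Viterbo, \emph{Inverse reduction inequalities for spectral numbers and applications.} arXiv:2203.13172.

\bibitem[V5]{V5} C. Viterbo, \emph{Functors and computations in Floer cohomology, II.} arXiv:1805.01316.

\bibitem[Zi]{Zi} B. Ziliotto, \emph{Stochastic homogenization of nonconvex Hamilton--Jacobi equations: a counterexample.} Comm. Pure Appl. Math. 70 (2017), 1798--1809.

\end{thebibliography}
\end{document}
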